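\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\ba}{{\mathbf{a}}}
\newcommand{\ff}{{\mathbf{f}}}
\newcommand{\idem}{{\mathbf{1}}}
\newcommand{\sfs}{{\mathsf{s}}}

\title[Walled Brauer algebras and leading terms]{Walled Brauer algebras as idempotent truncations: a proof by leading terms}
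\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sartori and Stroppel that the walled
Brauer algebra is an idempotent truncation of a level two cyclotomic walled
Brauer algebra, including their formulas for the isomorphism. The proof is based
on the inverse map, which multiplies by one fixed element and takes the part of
top degree in the polynomial generators. Once this map is known to be injective,
both the defining relations and the bijectivity follow with little calculation.
The argument works for complex parameters and uses no Lie theory beyond a known
basis theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The walled Brauer algebra goes back to Turaev \cite{T} and Koike \cite{K}, and
describes the endomorphisms of mixed tensor powers of the natural representation
of a general linear group. We use the version \(\Br_{r,t}(\delta)\) in which the
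\(r\) upward and \(t\) downward strands may come in any order. Adjoining
commuting generators \(y_1,\dots,y_{r+t}\) leads to the degenerate affine walled
Brauer algebra of \cite{Sa} and \cite{RuiSu}.

Sartori and Stroppel \cite{SS} studied a level two cyclotomic quotient \(A\) of
this algebra, depending on parameters \(m,n,\delta\), together with a spectral
idempotent \(\ff\in A\); see Definitions~\ref{def:A} and~\ref{def:f}. A closed
loop in \(A\) has the value \(m+n\). They discovered that \(\ff A\ff\) is
nevertheless a walled Brauer algebra with loop value \(-\delta\). We reprove their
result in the following form.

\begin{theorem}\label{thm:intro}
Let \(m,n,\delta\in\C\), and suppose that none of \(m\), \(n\), \(m-\delta\),
\(n-\delta\) is an integer of absolute value less than \(r+t\). Then the formulas
\eqref{eq:SS} of \cite[Theorem~6.2]{SS} define an algebra isomorphism
\(\Br_{r,t}(-\delta)\cong\ff A\ff\).
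\end{theorem}

This includes every \(\delta\in\Z\) with the integers \(m,n\) used in \cite{SS};
see Remark~\ref{rem:range} for a precise comparison.

The proof in \cite{SS} has three parts. The relations are verified in a sequence
of eighteen lemmas, surjectivity is shown by an induction on reduced words, and
the dimension of \(\ff A\ff\) is computed in parabolic category \(\mathcal O\).
We replace all three by one observation. Filter \(A\) by the degree in the
\(y_k\). The top graded piece has a basis indexed by Brauer diagrams, so there is
a linear map \(\lambda\colon A\to\Br_{r,t}(-\delta)\) taking the top coefficients.
A short induction shows that \emph{\(\lambda\) is injective on \(\ff A\ff\)}
(Lemma~\ref{lem:key}). Identities in \(\ff A\ff\) can therefore be tested in the
top graded piece, where the correction terms in the formulas vanish. In fact the
inverse isomorphism is \(x\mapsto\lambda(xz)\), where \(z\) is a product of
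\(r+t\) linear factors. The square roots in the formulas of \cite{SS} enter only
at the end, through an inner automorphism.

Apart from the presentation of the walled Brauer algebra, the only result we
import is the basis theorem for \(A\) from \cite{BCNR}. It holds for all
parameters and does not involve \(\ff\). The proof in \cite{SS} also relies on it,
as part of the main result of \cite{Sa}.

The method of \cite{SS} was applied to Brauer algebras by Ehrig and Stroppel
\cite{ES}, and to cyclotomic Brauer algebras by Rui and Song \cite{RS}. In all
three papers an essential step is to evaluate \(e_kb_k^{-1}e_k\) for every \(k\).
We never need this value. Walled Brauer algebras and their cyclotomic versions can
also be compared through arc algebras \cite{BS} or Kac--Moody 2-categories
\cite{BSW}, at the cost of much more theory.

Several of our ingredients are borrowed. The elements \(b_k\), \(c_k\), \(\ff\)
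come from \cite{SS}, where it is also observed that a factor \(c_k\) can absorb
the idempotent \cite[Lemma~8.3]{SS}. Right ideals generated by products like \(z\)
are used by Dipper and Mathas \cite{DM} for Ariki--Koike algebras. Top coefficients
give the symmetrizing form on degenerate cyclotomic Hecke algebras
\cite[Appendix]{BK}. The intertwiners in Lemma~\ref{lem:eigen} are standard;
compare \cite[Section~2]{ES}. We have not found Lemma~\ref{lem:key} or the formula
for the inverse in the literature.

\medskip
\noindent\textbf{Conventions.}
All algebras are over \(\C\). We fix \(r,t\geq0\) with \(N=r+t\geq1\). In a product
of diagrams the left factor is placed on top. Eigenvalues always refer to left
multiplication. Numbered references to \cite{SS} and \cite{BCNR} follow the arXiv
versions.

\section{The cyclotomic walled Brauer algebra}\label{sec:algebra}

Let \(\Seq\) be the set of sequences \(\ba=(a_1,\dots,a_N)\) with \(r\) entries
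\(\up\) and \(t\) entries \(\down\). We write \(\bar a\) for the arrow opposite to
\(a\), and \(\sfs_k\ba\) for \(\ba\) with \(a_k\) and \(a_{k+1}\) exchanged.

The \emph{walled Brauer algebra} \(\Br_{r,t}(\gamma)\) has as basis the oriented
Brauer diagrams whose top and bottom sequences lie in \(\Seq\). They are multiplied
by stacking, and each loop is replaced by \(\gamma\). A strand is a \emph{cup} if
both its ends are at the top, a \emph{cap} if both are at the bottom, and a
\emph{through strand} otherwise. Let \(\idem_\ba\) be the identity diagram on
\(\ba\). Let \(\dot s_k\) be the crossing and \(\dot e_k\) the cup-cap in positions
\(k,k+1\), each summed over all orientations. The generators of \cite{SS} are the
components of
\[
 s_k=\sum_\ba\idem_\ba\dot s_k\idem_\ba,\qquad \hat s_k=\dot s_k-s_k,\qquad
 e_k=\sum_\ba\idem_\ba\dot e_k\idem_\ba,\qquad \hat e_k=\dot e_k-e_k .
\]
Summed over orientations, the defining relations \cite[Definition~2.1]{SS} read as
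follows.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The \(\idem_\ba\) are orthogonal idempotents with sum \(1\), and
 \(\dot s_k\idem_\ba=\idem_{\sfs_k\ba}\dot s_k\). Moreover
 \(\idem_{\ba'}\dot e_k\idem_\ba=0\) unless \(a_k\neq a_{k+1}\) and
 \(\ba'\in\{\ba,\sfs_k\ba\}\).
\item\label{R2} \(\dot s_k\) and \(\dot e_k\) commute with \(\dot s_l\) and
 \(\dot e_l\) for \(|k-l|>1\).
\item\label{R3} \(\dot s_k^2=1\),\quad
 \(\dot s_k\dot s_{k+1}\dot s_k=\dot s_{k+1}\dot s_k\dot s_{k+1}\),\quad
 \(\dot s_k\dot e_k=\dot e_k=\dot e_k\dot s_k\).
\item\label{R4} \(\dot s_k\dot e_l\dot e_k=\dot s_l\dot e_k\) and
 \(\dot e_k\dot e_l\dot s_k=\dot e_k\dot s_l\) for \(|k-l|=1\).
\item\label{R5} \(\dot e_k\dot e_l\dot e_k=\dot e_k\) for \(|k-l|=1\).
\item\label{R6} \(e_k^2=\gamma e_k\).
\end{enumerate}
Every diagram can be written as
\begin{equation}\label{eq:normal}
 \idem_{\ba'}\,\pi\,\dot e_1\dot e_3\cdots\dot e_{2j-1}\,\pi'\,\idem_\ba ,
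\end{equation}
where \(j\geq0\) and \(\pi,\pi'\) are products of crossings \(\dot s_k\).

Given \(m,n,\delta\in\C\), put
\[
 \beta_1^\up=\tfrac{m+n}2-\delta,\qquad \beta_2^\up=\tfrac{n-m}2,\qquad
 \beta_1^\down=\tfrac{m+n}2,\qquad \beta_2^\down=\tfrac{m-n}2+\delta,
\]
so that \(\beta_2^\up+\beta_2^\down=\delta\). Define scalars \(\omega_j\) by
\begin{equation}\label{eq:omega}
 1+\sum_{j\geq0}\omega_ju^{-j-1}
 =\frac{(u+\beta_1^\down)(u+\beta_2^\down)}{(u-\beta_1^\up)(u-\beta_2^\up)} .
\end{equation}
Then \(\omega_0=m+n\) and \(\omega_1=\frac12(m+n)^2-\delta m\), and the other
\(\omega_j\) obey the recursion given by the denominator. These are the parameters
of \cite[Section~5]{SS}. Let \(\iota_k\) be the sum of the \(\idem_\ba\) with
\(a_k=a_{k+1}\), and set \(\theta_k=\hat e_k-\iota_k\).

\begin{definition}\label{def:A}
The algebra \(A\) has generators \(\idem_\ba,\dot s_k,\dot e_k\) and
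\(y_1,\dots,y_N\). The relations are \ref{R1}--\ref{R6} with \(\gamma=\omega_0\),
and the following.
\begin{enumerate}[label=(Y\arabic*)]
\item\label{Y1} The \(y_j\) commute with each other, with all \(\idem_\ba\), and with
 \(\dot s_k,\dot e_k\) for \(j\neq k,k+1\).
\item\label{Y2} \(\dot s_ky_k-y_{k+1}\dot s_k=\theta_k=y_k\dot s_k-\dot s_ky_{k+1}\).
\item\label{Y3} \(\dot e_k(y_k+y_{k+1})=0=(y_k+y_{k+1})\dot e_k\).
\item\label{Y4} \(e_1y_1^je_1\idem_\ba=\omega_je_1\idem_\ba\) for \(j\geq0\) and
 \((a_1,a_2)=(\up,\down)\).
\item\label{Y5} \((y_1-\beta_1^{a_1})(y_1-\beta_2^{a_1})\idem_\ba=0\).
\end{enumerate}
\end{definition}

This is the level two cyclotomic quotient of \cite{SS}. The relations show that
there is an anti-involution \(*\) of \(A\) fixing
\(\idem_\ba,\dot s_k,\dot e_k,y_k\). It turns diagrams upside down.

We draw \(y_k\) as a dot in position \(k\). For a diagram \(w\) and a set \(P\) of
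its strands, let \(w_P\in A\) be \(w\) with one dot at the outgoing end of each
strand in \(P\).

\begin{theorem}[{\cite[Theorem~1.5 and Remark~1.6]{BCNR}}]\label{thm:basis}
The elements \(w_P\) are linearly independent.
\end{theorem}

More precisely, the cited result says that these dotted diagrams are a basis in the
cyclotomic oriented Brauer category attached to the denominator and the numerator
of \eqref{eq:omega}. The relations of \(A\) hold in that category if \(y_k\) is the
dot on an upward strand and minus the dot on a downward strand. So independence
there implies independence in \(A\). For the parameters of \cite{SS}, the theorem
also follows from the dimension formula in \cite{Sa}.

Let \(A_{\leq d}\) be the span of the words containing at most \(d\) letters
\(y_k\). In the associated graded algebra \(\gr A\), dots pass through crossings by
\ref{Y2}. By \ref{Y3} and \eqref{eq:normal}, a dot can thus be moved to the other
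end of its strand, with a change of sign exactly for cups and caps. Conjugating
\ref{Y4} and \ref{Y5} by crossings gives \(e_ky_ke_k=0\) and \(y_k^2=0\) in
\(\gr A\). Hence dotted diagrams multiply in \(\gr A\) by stacking, and the product
is zero if it contains a dotted loop or a strand with two dots. In particular they
span \(\gr A\). By Theorem~\ref{thm:basis}, the \(w_P\) with \(|P|=d\) give a basis of
\(\gr_dA\), and \(A=A_{\leq N}\). We record three consequences.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} For \(v\in\gr_dA\), we have \(y_kv=0\) if and only if, in every
 diagram occurring in \(v\), the strand ending at the top vertex \(k\) is dotted.
 We then call \(v\) \emph{dotted at \(k\)}.
\item\label{G2} Left multiplication by \(\dot s_k\) permutes the basis up to signs,
 exchanging the top vertices \(k\) and \(k+1\).
\item\label{G3} In every diagram occurring in an element of \(\hat e_k\gr A\), the top
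 vertices \(k\) and \(k+1\) are joined by an undotted cup.
\end{enumerate}

For a diagram \(w\), let \(\operatorname{cr}(w)\) be the number of pairs of strands
that are forced to cross. Insert a factor \(-y\) at the left end of each cup and
cap of \(w\) and at one end of each through strand, and multiply by
\((-1)^{\operatorname{cr}(w)}\). Call the resulting class
\(\widetilde w\in\gr_NA\). These classes form a basis of
\(\gr_NA=A/A_{\leq N-1}\).

\begin{definition}
Let \(\lambda\colon A\to\Br_{r,t}(-\delta)\) be the linear map with kernel
\(A_{\leq N-1}\) that sends \(\widetilde w\) to \(w\).
\end{definition}

\begin{lemma}\label{lem:lambda}
For all \(v\in A\) we have
\(\lambda(\idem_{\ba'}v\idem_\ba)=\idem_{\ba'}\lambda(v)\idem_\ba\) and
\[
 \lambda(\dot s_kv)=-\dot s_k\lambda(v),\qquad
 \lambda(v\dot s_k)=-\lambda(v)\dot s_k,\qquad
 \lambda(\hat e_kv)=\lambda(v\hat e_k)=0 .
\]
\end{lemma}

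\begin{proof}
The first claim is clear. All strands are dotted in degree \(N\), so
\(\hat e_k\gr_NA=0\) by \ref{G3}. If the top vertices \(k,k+1\) of \(w\) lie on
different strands, exchanging them changes \(\operatorname{cr}(w)\) by one, and left
ends of cups remain left ends. If they lie on the same cup, the exchange preserves
\(\operatorname{cr}(w)\) and moves the dot to the right end, which costs a sign. In
both cases \(\dot s_k\widetilde w=-\widetilde{\dot s_kw}\). Right multiplication is
treated in the same way.
\end{proof}

\section{Eigenvalues and the idempotent}\label{sec:eigen}

Following \cite{SS}, set
\[
 b_k=\sum_\ba(\beta_1^{\bar a_k}+y_k)\idem_\ba,\qquad
 c_k=\sum_\ba(\beta_1^{a_k}-y_k)\idem_\ba .
\]
They commute with \(\dot s_l\) and \(\dot e_l\) for \(k\neq l,l+1\). Relations
\ref{Y3} and \ref{Y2} give
\begin{gather}
 c_k\dot e_k=b_{k+1}\dot e_k,\qquad \dot e_kc_{k+1}=\dot e_kb_k,\label{eq:e}\\
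 \dot s_kb_k=b_{k+1}\dot s_k+\theta_k,\qquad
 \dot s_kc_k=c_{k+1}\dot s_k-\theta_k,\qquad
 \dot s_kc_{k+1}=c_k\dot s_k+\theta_k,\label{eq:s}
\end{gather}
and \eqref{eq:e} also holds with \(e_k\) or \(\hat e_k\) in place of \(\dot e_k\).
We put
\[
 z_k=c_1c_2\cdots c_k,\qquad z=z_N .
\]

\begin{definition}[{\cite[Definition~5.6]{SS}}]\label{def:f}
Let \(\ff\) be the idempotent, in the commutative algebra generated by the \(y_k\)
and the \(\idem_\ba\), that projects onto those simultaneous generalized
eigenspaces on which all \(c_k\) are invertible.
\end{definition}

Thus \(\ff^*=\ff\), and \(\ff A=z^MA\) for all large \(M\).

\begin{lemma}\label{lem:eigen}
Every eigenvalue of \(y_k\) on \(\idem_\ba z_kA\) has the form
\(\beta_2^{a_k}+j\) or \(-\beta_2^{\bar a_k}+j\), with \(j\in\Z\) and \(|j|<k\).
\end{lemma}

\begin{proof}
By \ref{Y5}, \(y_1\) acts on \(\idem_\ba z_1A\) as the scalar \(\beta_2^{a_1}\). To
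pass from \(k\) to \(k+1\), define \(\phi\in A\) by
\[
 \phi\idem_\ba=
 \begin{cases}
  (\dot s_k(y_k-y_{k+1})+1)\idem_\ba&\text{if }a_k=a_{k+1},\\
  \dot s_k(y_k+y_{k+1})\idem_\ba&\text{if }a_k\neq a_{k+1}.
 \end{cases}
\]
By \ref{Y2} and \ref{Y3} we have \(\phi y_k=y_{k+1}\phi\) and
\(\phi y_{k+1}=y_k\phi\), so \(\phi\) commutes with \(z_{k+1}\). In the two cases,
\(\phi^2\idem_\ba\) equals \((1-(y_k-y_{k+1})^2)\idem_\ba\) and
\((y_k+y_{k+1})^2\idem_\ba\) respectively.

Let \(i'\) be an eigenvalue of \(y_{k+1}\) on \(\idem_\ba z_{k+1}A\). Choose
\(v\neq0\) in this space with \(y_{k+1}v=i'v\) and \(y_kv=iv\) for some \(i\). If
\(\phi v\neq0\), then \(i'\) is an eigenvalue of \(y_k\) on
\(\idem_{\sfs_k\ba}z_kA\). If \(\phi v=0\), then \(\phi^2v=0\), so \(i'=i\pm1\) when
\(a_k=a_{k+1}\), and \(i'=-i\) when \(a_k\neq a_{k+1}\). In each case the claim
follows from the induction hypothesis.
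\end{proof}

From now on we work under the hypothesis of Theorem~\ref{thm:intro}.

\begin{assumption}\label{ass}
None of \(m\), \(n\), \(m-\delta\), \(n-\delta\) is an integer of absolute value
less than \(N\).
\end{assumption}

\begin{corollary}\label{cor:inv}
The elements \(b_k\) and \(c_k\) act invertibly on \(z_kA\). Consequently
\(\ff A=zA\), and \(z\) is a unit of \(\ff A\ff\).
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:eigen}, each of their eigenvalues differs by an integer of
absolute value less than \(k\) from one of
\[
 \beta_1^\up+\beta_2^\down=m,\quad \beta_1^\down+\beta_2^\up=n,\quad
 \beta_1^\up-\beta_2^\up=m-\delta,\quad \beta_1^\down-\beta_2^\down=n-\delta .
\]
So it is nonzero. Since \(zA\subseteq z_kA\) for all \(k\), the element \(z\) acts
invertibly on \(zA\). Hence \(zA=z^MA=\ff A\), and \(z=\ff z\ff\) is invertible in
\(\ff A\ff\).
\end{proof}

We fix a polynomial in \(b_k\) that is inverse to \(b_k\) on \(z_kA\), and denote it
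by \(b_k^{-1}\). Then \(b_k^{-1}\ff\) is the inverse of \(b_k\ff\) in \(\ff A\ff\).

\section{The isomorphism theorem}\label{sec:iso}

\begin{definition}
For \(1\leq k<N\) let
\[
 S_k=\hat e_kb_k^{-1}-\dot s_k,\qquad \dot E_k=c_k\dot e_kb_k^{-1}.
\]
Define the linear map \(\Psi\colon\ff A\ff\to\Br_{r,t}(-\delta)\) by
\(\Psi(x)=\lambda(xz)\).
\end{definition}

By the first identities in \eqref{eq:s} and \eqref{eq:e}, we can also write
\begin{equation}\label{eq:alt}
 S_k\ff=-b_{k+1}\dot s_kb_k^{-1}\ff+\iota_kb_k^{-1}\ff,\qquad
 \dot E_k\ff=b_{k+1}\dot e_kb_k^{-1}\ff .
\end{equation}

To state the formulas of \cite{SS}, choose polynomials \(\rho_k\) with
\(\rho_k(b_k)^2\ff=b_k\ff\). For this it suffices that \(\rho_k\) agree to high order
with a branch of the square root at each eigenvalue of \(b_k\) on \(\ff A\). Put
\(\sqrt{b_k}=\rho_k(b_k)\ff\). As in the calculations of \cite{SS}, the element
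\(Q_k=\sqrt{b_{k+1}/b_k}\,\ff\) is the quotient of \(\sqrt{b_{k+1}}\) by
\(\sqrt{b_k}\) in \(\ff A\ff\).

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds.
\begin{enumerate}[label={\rm(\alph*)}]
\item There is an algebra isomorphism \(\Phi_0\colon\Br_{r,t}(-\delta)\to\ff A\ff\)
 with
 \[
  \idem_\ba\mapsto\idem_\ba\ff,\qquad \dot s_k\mapsto S_k\ff,\qquad
  \dot e_k\mapsto\dot E_k\ff .
 \]
 Its inverse is \(\Psi\).
\item There is an algebra isomorphism \(\Phi\colon\Br_{r,t}(-\delta)\to\ff A\ff\)
 with \(\idem_\ba\mapsto\idem_\ba\ff\) and
 \begin{equation}\label{eq:SS}
 \begin{aligned}
  s_k&\mapsto-Q_ks_kQ_k+\iota_kb_k^{-1}\ff,&\qquad
  \hat s_k&\mapsto-Q_k\hat s_kQ_k,\\
  e_k&\mapsto Q_ke_kQ_k,&
  \hat e_k&\mapsto Q_k\hat e_kQ_k .
 \end{aligned}
 \end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We use the four lemmas of Section~\ref{sec:lemmas}.

(a) By Lemma~\ref{lem:sym}, left multiplication by \(S_k\) and \(\dot E_k\) preserves
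\(\ff A\). By Lemma~\ref{lem:rel} these operators satisfy the defining relations, so
\(\Phi_0\) is a homomorphism into \(\ff A\ff\). By Lemma~\ref{lem:good},
\(\Psi\Phi_0\) fixes every element \eqref{eq:normal} and is therefore the identity.
Since \(\Psi\) is injective by Lemma~\ref{lem:key}, the two maps are mutually
inverse.

(b) Let \(D=\sqrt{b_1}\cdots\sqrt{b_N}\), a unit of \(\ff A\ff\). For
\(g\in\{\dot s_k,\dot e_k\}\), the factors \(\sqrt{b_j}\) with \(j\neq k,k+1\) commute
with \(\ff g\ff\). Hence
\[
 D^{-1}\,b_{k+1}\ff g\ff b_k^{-1}\,D=Q_kgQ_k .
\]
By \eqref{eq:alt}, the isomorphism \(x\mapsto D^{-1}\Phi_0(x)D\) sends \(\dot s_k\) to
\(-Q_k\dot s_kQ_k+\iota_kb_k^{-1}\ff\) and \(\dot e_k\) to \(Q_k\dot e_kQ_k\). Taking
components with respect to the \(\idem_\ba\) gives \eqref{eq:SS}.
\end{proof}

\begin{remark}
If the same polynomial \(\rho_k\) is used for all \(k\), then \(D\) commutes with
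\(s_k\ff\). The first expression in \eqref{eq:SS} is then simply \(-s_k\ff\).
\end{remark}

\begin{remark}\label{rem:range}
In \cite{SS}, \(\delta\) is an integer and \(m,n\) are positive integers satisfying
\cite[Assumption~5.5]{SS}, that is, \(m-|\delta|>N\) and \(n-\delta>N\). The proof
there also needs \(m,n\geq N\), through \cite[Theorem~5.2]{SS}. Together these
conditions imply Assumption~\ref{ass}. For completeness we settle the cases
\(n<N\) that are allowed by \cite[Assumption~5.5]{SS} alone.

If \(n<r\), then \(b_{n+1}\ff\) is not invertible in \(\ff A\ff\), so the theorem does
not apply. Indeed, \(A\) acts on \(\bigoplus_\ba\C v_\ba\) by \(\dot e_kv_\ba=0\),
\(\dot s_kv_\ba=-v_{\sfs_k\ba}\) and
\(y_kv_\ba=(\beta_2^{a_k}-\#\{j<k\mid a_j=a_k\})v_\ba\). Here \(\ff\) acts as the
identity, and \(b_{n+1}\) kills \(v_{\up^r\down^t}\).

If \(n\geq r\), the theorem holds. More generally, it suffices that \(n\) and
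\(m-\delta\) are not integers of absolute value less than \(r\), and that \(m\) and
\(n-\delta\) are not integers of absolute value less than \(t\). Assumption~\ref{ass}
is used only for Corollary~\ref{cor:inv}, so we need only the following refinement
of Lemma~\ref{lem:eigen}. If \((a_1,\dots,a_k)\) has \(p\) entries \(\up\) and \(q\)
entries \(\down\), then \(|j|<p\) in the eigenvalues \(\pm\beta_2^\up+j\), and
\(|j|<q\) in the eigenvalues \(\pm\beta_2^\down+j\).

This is clear for \(k=1\). Suppose it holds up to \(k\), for all \((r,t)\) satisfying
the weaker hypothesis. Then Theorem~\ref{thm:main} holds for the algebra \(A'\) with
\(p+q=k\) strands. So the elements \(\idem_{\ba'}z_k\) of \(A'\) all generate the same
two-sided ideal. Adding vertical strands on the right maps \(A'\) to elements of
\(A\) commuting with \(y_{k+1}\). Hence the set of polynomials in \(y_{k+1}\) that kill
\(\idem_\ba z_{k+1}\) does not depend on the order of \(a_1,\dots,a_k\). We may thus
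assume \(a_k\neq a_{k+1}\), unless \(a_1=\dots=a_{k+1}\). In the first case the
induction step of Lemma~\ref{lem:eigen} involves no shift by \(\pm1\). In the second
it only enlarges the range \(\beta_2^{a_1}+j\) from \(|j|<k\) to \(|j|<k+1\). This
proves the refinement.
\end{remark}

\section{The lemmas for Theorem~\ref{thm:main}}\label{sec:lemmas}

The second identity in \eqref{eq:e} gives a cancellation rule:
\begin{equation}\label{eq:cancel}
 g\,b_k^{-1}c_{k+1}v=gv\qquad\text{for }g\in\{\dot e_k,\hat e_k\}\text{ and }v\in z_kA .
\end{equation}

\begin{lemma}\label{lem:sym}
We have \(S_kz=zS_k^*\) and \(\dot E_kz=z\dot E_k^*\). In particular, left
multiplication by \(S_k\) and by \(\dot E_k\) preserves \(\ff A=zA\).
\end{lemma}

\begin{proof}
Write \(z=c_kc_{k+1}z'\), so that \(z'\) commutes with \(\dot s_k\), \(\dot e_k\) and
\(\hat e_k\). By \eqref{eq:cancel},
\[
 \dot E_kz=c_k\dot e_kc_k\,z',\qquad S_kz=(\hat e_kc_k-\dot s_kc_kc_{k+1})\,z' .
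\]
We must show that both elements are fixed by \(*\). For the first this is evident.
For the second, \eqref{eq:s} gives
\[
 \dot s_kc_{k+1}c_k=c_kc_{k+1}\dot s_k-c_k\theta_k+\theta_kc_k
 =c_kc_{k+1}\dot s_k-c_k\hat e_k+\hat e_kc_k ,
\]
which is the required identity.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
The map \(\lambda\) is injective on \(\ff A\ff\). Hence \(\Psi\) is injective.
\end{lemma}

\begin{proof}
Fix \(d\) and let \(F=\ff A\cap A_{\leq d}\). Write \(\bar v\) for the class of
\(v\in A_{\leq d}\) in \(\gr_dA\). We show by induction on \(k\) that \(\bar v\) is
dotted at \(k\) for every \(v\in F\). By \ref{G1}, this is equivalent to
\(y_kF\subseteq F\). It holds for \(k=1\), because \(y_1\) acts by a scalar on each
\(\idem_\ba\ff A\).

Assume it holds for \(k\), and let \(v\in F\). Then \(F\) is stable under \(b_k\), hence
under the polynomial \(b_k^{-1}\). So \(S_kv=\hat e_kb_k^{-1}v-\dot s_kv\) lies in
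\(A_{\leq d}\), and by Lemma~\ref{lem:sym} it lies in \(F\). In \(\gr_dA\) we have
\[
 \overline{S_kv}+\dot s_k\bar v=\hat e_k\,\overline{b_k^{-1}v}.
\]
On the left, the first term is dotted at \(k\), and the second is dotted at \(k+1\)
by \ref{G2}. On the right, every diagram joins \(k\) and \(k+1\) by an undotted cup,
by \ref{G3}. No diagram can occur on both sides, so both sides vanish. Thus
\(\dot s_k\bar v=-\overline{S_kv}\) is dotted at \(k\), which means that \(\bar v\) is
dotted at \(k+1\). This completes the induction.

Now let \(0\neq v\in\ff A\ff\), and take \(d\) minimal with \(v\in A_{\leq d}\). In each
diagram occurring in \(\bar v\), all strands reaching the top are dotted. Applying
the same fact to \(v^*\) shows that all strands reaching the bottom are dotted. So
\(d=N\) and \(\lambda(v)\neq0\). The last claim follows since \(z\) is a unit of
\(\ff A\ff\).
\end{proof}

Let \(u\) be a linear combination of words in the letters
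\(\idem_\ba,\dot s_k,\dot e_k\), and let \(U\in A\) be the same expression in
\(\idem_\ba,S_k,\dot E_k\). Then \(U\ff\in\ff A\ff\) by Lemma~\ref{lem:sym}. We call
\(u\) \emph{good} if \(\Psi(U\ff)=u\) in \(\Br_{r,t}(-\delta)\).

\begin{lemma}\label{lem:good}
The words \(1\), \(\dot e_k\), \(\dot e_k\dot e_{k+1}\) and
\(\dot e_1\dot e_3\cdots\dot e_{2j-1}\) are good. A good expression stays good when
it is multiplied on either side by \(\idem_\ba\) or \(\dot s_k\).
\end{lemma}

\begin{proof}
We have \(\Psi(U\ff)=\lambda(Uz)\). For \(u=1\) this is \(\lambda(c_1\cdots c_N)=1\).
For the other words we apply \eqref{eq:cancel} to one letter at a time, starting
from the right. This is allowed because \(c_1,\dots,c_k\) commute with the letters
\(\dot e_l\), \(l>k\), that are already present. We obtain
\begin{align*}
 \dot E_kz&=c_k\dot e_kc_k\prod_{i\neq k,k+1}c_i,\\
 \dot E_k\dot E_{k+1}z&=c_k\dot e_k\dot e_{k+1}c_{k+1}\prod_{i\neq k+1,k+2}c_i,\\
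 \dot E_1\dot E_3\cdots\dot E_{2j-1}z
  &=\prod_{i=1}^j(c_{2i-1}\dot e_{2i-1}c_{2i-1})\prod_{i>2j}c_i .
\end{align*}
Each right hand side is the crossingless diagram \(u\), with one factor \(c\) at the
left end of each cup and cap and one on each through strand. Since \(c_i=-y_i\) in
\(\gr A\), the map \(\lambda\) sends it to \(u\).

For the second claim, Lemmas~\ref{lem:lambda} and~\ref{lem:sym} give
\[
 \lambda(S_kUz)=\dot s_k\lambda(Uz),\qquad
 \lambda(US_kz)=\lambda\bigl(Uz(b_k^{-1}\hat e_k-\dot s_k)\bigr)=\lambda(Uz)\dot s_k .
\]
The case of \(\idem_\ba\) is clear, as it commutes with \(z\).
\end{proof}

\begin{lemma}\label{lem:rel}
As operators on \(\ff A\), the elements \(\idem_\ba,S_k,\dot E_k\) satisfy
\ref{R1}--\ref{R6} with \(\gamma=-\delta\).
\end{lemma}

\begin{proof}
Relations \ref{R1} and \ref{R2} are immediate from the definitions. Since \(\Psi\) is
injective, every identity between good expressions in \(\Br_{r,t}(-\delta)\) holds
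for the corresponding operators. This gives \ref{R3}.

Let \(\pi=\dot s_k\dot s_{k+1}\dot s_k\) and \(\Pi=S_kS_{k+1}S_k\). The identities
\(\pi^2=1\) and \(\pi\dot e_k\pi=\dot e_{k+1}\) are between good words. Hence
\(\dot E_{k+1}\dot E_k\ff=\Pi\dot E_k\dot E_{k+1}\Pi\ff\), and \(\Psi\) sends this
element to \(\pi\dot e_k\dot e_{k+1}\pi=\dot e_{k+1}\dot e_k\). So
\(\dot e_{k+1}\dot e_k\) is good as well, and \ref{R4} consists of identities
between good words. Relation \ref{R5} is a formal consequence of \ref{R3} and
\ref{R4}:
\[
 \dot e_k\dot e_l\dot e_k=\dot e_k\dot e_l\dot s_k\dot s_l
 =\dot e_k\dot s_l\dot s_l=\dot e_k .
\]

It remains to prove \ref{R6}. The good expressions \(e_k\) and \(\hat e_k\) correspond
to \(E_k=c_ke_kb_k^{-1}\) and \(\hat E_k=c_k\hat e_kb_k^{-1}\). Since \(e_k\) is
conjugate to \(e_1\) by a product of crossings, we may assume \(k=1\). It suffices
to work on \(\idem_\ba\ff A\) with \(a_1\neq a_2\), because \(E_1\idem_\ba=0\)
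otherwise. On \(\idem_{\sfs_1\ba}\ff A\), formula \eqref{eq:alt} and \ref{Y2} give
\[
 y_2S_1-S_1y_1=b_2(\dot s_1y_1-y_2\dot s_1)b_1^{-1}=b_2\hat e_1b_1^{-1}=\hat E_1 .
\]
Compose on the right with \(S_1\), and use \(\dot s_1^2=1\) and
\(\hat e_1\dot s_1=e_1\). This yields \(y_2=S_1y_1S_1+E_1\) on \(\idem_\ba\ff A\). Now
\(y_1\) acts as \(\beta_2^{a_1}\) on \(\idem_\ba\ff A\) and as \(\beta_2^{a_2}\) on
\(\idem_{\sfs_1\ba}\ff A\). Therefore
\[
 y_1+y_2=\beta_2^\up+\beta_2^\down+E_1=\delta+E_1\qquad\text{on }\idem_\ba\ff A .
\]
Since \((y_1+y_2)E_1=0\) by \ref{Y3}, we conclude that \(E_1^2=-\delta E_1\).
\end{proof}

\end{document}
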